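\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\per}{per}

\begin{document}

\title{On the approximability of the edge-length ratio\\ of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Every $n$-vertex planar graph has a planar straight-line drawing in which the longest edge is $O(n)$ times as long as the shortest one. We prove that, unless $\mathrm{P}=\mathrm{NP}$, efficient algorithms cannot do essentially better, even on graphs that have drawings of bounded ratio. Namely, there is a constant $C$ such that, for every $\varepsilon>0$, it is NP-hard to distinguish edge-length ratio at most $C$ from edge-length ratio at least $n^{1-\varepsilon}$. This holds for $3$-connected planar graphs of bounded degree. In contrast, every planar graph of maximum degree $3$ has edge-length ratio at most $2$. This bound is tight, and it answers a question of Borrazzo and Frati. We also raise the worst-case lower bound on the local edge-length ratio of planar graphs from $\Omega(\sqrt n)$ to $\Omega(n/\log n)$.
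\end{abstract}

\section{Introduction}\label{se:intro}

Uniform edge length is one of the classical aesthetic criteria of graph drawing~\cite{DETT99}. It cannot always be achieved in a planar straight-line drawing, and recognizing the graphs for which it can is NP-hard~\cite{EW90}, even among $3$-connected graphs~\cite{CDR07}. A natural relaxation, considered by Hoffmann et al.~\cite{HKKR14}, asks for a drawing that minimizes the ratio between the longest and the shortest edge.

The worst-case value of this \emph{edge-length ratio} is now known for several classes of graphs. It is $2$ for outerplanar graphs, as shown by Lazard, Lenhart and Liotta~\cite{LLL19}. Borrazzo and Frati~\cite{BF20} proved that it is $1$ for bipartite planar graphs, and that the $O(n)$ bound given by grid drawings~\cite{FPP90,S90} is tight for $n$-vertex planar graphs. Bla\v{z}ej, Fiala and Liotta~\cite{BFL21} found $2$-trees with ratio $\Omega(\log n)$. After upper bounds of $O(n^{0.695})$~\cite{BF20} and $O(\sqrt n)$~\cite{B+26}, a matching $O(\log n)$ bound for $2$-trees was recently obtained by Sabaei, Emami and Tousinejad~\cite{SET26}.

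These results leave the optimization problem itself open. If a graph has a drawing with small ratio, can one find a drawing with reasonably small ratio? The hardness results of~\cite{CDR07,EW90} concern exactly equal lengths, and those of Bekos et al.~\cite{B+26} concern the exact span of leveled drawings. To our knowledge, even a constant-factor approximation of the edge-length ratio has not been ruled out.

We answer this question in the negative. There is an absolute constant $C$ such that it is NP-hard to tell graphs with ratio at most $C$ from graphs with ratio at least $n^{1-\varepsilon}$, for any fixed $\varepsilon>0$. Hence grid drawings, which ignore edge lengths altogether, give an essentially optimal approximation. The graphs in our reduction are $3$-connected and have bounded degree, so the hardness comes neither from the choice of an embedding nor from vertices of large degree.

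We then show that the picture is entirely different for maximum degree $3$. Borrazzo and Frati~\cite{BF20} asked whether cubic planar graphs have sublinear edge-length ratio. We prove that their ratio is at most $2$, and that no smaller constant works for all planar graphs of maximum degree $3$.

Finally, we consider the \emph{local} edge-length ratio of Bla\v{z}ej et al.~\cite{BFL21}, which compares only adjacent edges. They bounded it by $4$ for $2$-trees and asked about other planar graphs. Di Giacomo et al.~\cite{D+25} gave a lower bound of $\Omega(\sqrt n)$. We improve it to $\Omega(n/\log n)$, which is within a logarithmic factor of the upper bound.

Section~\ref{se:preli} collects the geometric tools. The hardness of approximation is proved in Section~\ref{se:hard}. Graphs of maximum degree $3$ are treated in Section~\ref{se:cubic} and the local ratio in Section~\ref{se:local}. Section~\ref{se:open} lists open problems.

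\section{Preliminaries}\label{se:preli}

Graphs are finite and simple, and drawings are planar and straight-line, unless stated otherwise. We identify a vertex with the point representing it, and call its $y$-coordinate its \emph{height}. The distance between points $p$ and $q$ is $|pq|$. We use the same symbol $\Delta$ for a $3$-cycle and for the closed triangle that it bounds, and write $\per(\Delta)$ for its perimeter.

\begin{definition}
The \emph{edge-length ratio} $\rho(G)$ of a planar graph $G$ is the infimum, over all drawings of $G$, of the largest ratio between the lengths of two edges. The \emph{local edge-length ratio} $\rho_l(G)$ is defined in the same way, using only pairs of edges with a common endpoint.
\end{definition}

By Whitney's theorem, all drawings of a $3$-connected planar graph have the same facial cycles. We also use the following two results.
\begin{itemize}
\item (Pach and T\'oth~\cite{PT04}.) If a graph has a planar drawing with strictly $y$-monotone curves as edges and with vertices at distinct heights, then it has a planar straight-line drawing with the same heights.
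\item (Floater~\cite{F03}.) Place the outer vertices of a plane triangulation at three non-collinear points. Require every inner vertex to be a convex combination of its neighbors, with arbitrary prescribed positive coefficients. This linear system has a unique solution, and the solution is a planar drawing.
\end{itemize}

Our upper bounds come from drawings compressed to a thin vertical strip, a device also used in~\cite{BF20,D+25,SET26}.

\begin{lemma}\label{lem:compress}
Let $G$ have a planar drawing whose edges are strictly $y$-monotone polygonal curves, and let $y_v$ be the height of $v$. If some nondecreasing function $f$ satisfies $1\le |f(y_u)-f(y_v)|\le r$ for all edges $uv$, then $\rho(G)\le r$.
\end{lemma}

\begin{proof}
Let $\delta>0$. Choose an increasing piecewise linear bijection $g$ of $\mathbb R$ that differs from $f$ by less than $\delta$ at all heights of vertices. Apply the map $(x,y)\mapsto(x,g(y))$ and perturb the vertices slightly to make their heights distinct. Straighten the drawing by~\cite{PT04} and scale it horizontally to width $\delta$. All edge lengths now lie between $1-O(\delta)$ and $r+O(\delta)$.\qed
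\end{proof}

Our lower bounds follow the perimeters of nested triangles, as in~\cite{BFL21,BF20}. The next lemma isolates what we need. The \emph{outward direction} at a corner of a triangle is the unit vector $u$ opposite to the bisector of the angle at that corner.

\begin{lemma}\label{lem:growth}
Let $\Delta\subseteq\Delta'$ be triangles, and let $p$ be an acute corner of $\Delta$ with outward direction $u$. Every point $q\in\Delta'$ with $\langle q-p,u\rangle\ge0$ satisfies
\[
|pq|\le 4\bigl(\per(\Delta')-\per(\Delta)\bigr).
\]
\end{lemma}

\begin{proof}
Let $u_\theta$ be $u$ rotated by $\theta$, and let $h_\Delta(\theta)=\max_{x\in\Delta}\langle x,u_\theta\rangle$. By Cauchy's formula, $\per(\Delta)=\int_0^{2\pi}h_\Delta(\theta)\,d\theta$, and likewise for $\Delta'$. We have $h_{\Delta'}\ge h_\Delta$ everywhere. Since the angle at $p$ is acute, $h_\Delta(\theta)=\langle p,u_\theta\rangle$ for $|\theta|\le\pi/4$. By symmetry we may assume that $q-p=|pq|\,u_\varphi$ with $0\le\varphi\le\pi/2$. Then
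\begin{align*}
\per(\Delta')-\per(\Delta)&\ge |pq|\int_0^{\pi/4}\cos(\theta-\varphi)\,d\theta\\
&=2|pq|\sin\tfrac\pi8\cos\bigl(\varphi-\tfrac\pi8\bigr)\ge 2|pq|\sin^2\tfrac\pi8\ge\tfrac14|pq| .
\end{align*}
\qed
\end{proof}

\begin{lemma}\label{lem:climb}
Let a vertex $z$ lie in the interior of a $3$-cycle $\Delta'$ in a drawing of a $2$-connected graph, and let $u$ be a unit vector. Then some face inside $\Delta'$ is incident to both $z$ and a vertex $z'$ with $\langle z'-z,u\rangle>0$.
\end{lemma}

\begin{proof}
For small $\delta>0$, the point $z+\delta u$ lies in the closure of a face that is incident to $z$ and inside $\Delta'$. On this polygon, $\langle\cdot,u\rangle$ is maximized at a vertex.\qed
\end{proof}

\section{Approximating the edge-length ratio}\label{se:hard}

This section proves our main result.

\begin{theorem}\label{thm:hard}
There are constants $C$ and $D$ such that the following problem is NP-hard for every fixed $\varepsilon\in(0,1)$. Given a $3$-connected $n$-vertex planar graph $G$ of maximum degree at most $D$, distinguish the case $\rho(G)\le C$ from the case $\rho(G)\ge n^{1-\varepsilon}$.
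\end{theorem}

We first encode $3$-colorability as the problem of finding a path that does not cross itself (Lemma~\ref{lem:maze}). We turn an instance of this problem into a block with two distinguished triangles, and let $G$ be a long chain of such blocks. If the two triangles of a block are nested and have almost equal perimeters, then the vertices near an acute corner form a solution of the path problem. So in the absence of a solution, the perimeter grows by a constant in every block (Lemma~\ref{lem:sound}). If there is a solution, we place it at the bottom of the drawing, place a dual spanning tree at the top, and fit everything else on a constant number of heights between them (Lemmas~\ref{lem:heights} and~\ref{lem:complete}).

Throughout the section, \emph{bounded} means bounded by an absolute constant. We make no attempt to optimize these constants.

A \emph{maze} is a connected plane multigraph $K$ without loops and bridges, together with a set of degree-$4$ vertices called \emph{crossings} and two distinct vertices $s,t$ that are not crossings. A path is \emph{straight} if it uses two opposite edges at every crossing through which it passes. Kratochv\'\i l, Lubiw and Ne\v{s}et\v{r}il~\cite{KLN91} proved that finding noncrossing paths in drawn graphs is NP-hard. We need a version in which the path passes close to every vertex.

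\begin{lemma}\label{lem:maze}
There is a constant $d$ and a polynomial-time algorithm that transforms a planar graph $F$ of maximum degree at most $4$ into a maze $K$ of maximum degree at most $6$ with the following properties.
\begin{itemize}
\item[a)] If $F$ is not $3$-colorable, then $K$ has no straight $s$--$t$ path.
\item[b)] If $F$ is $3$-colorable, then $K$ has a straight $s$--$t$ path that is within distance $d$ of every vertex of $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Draw $F$ with its vertices at distinct heights. Take a long horizontal segment through each vertex, and join these segments alternately at their left and right ends into a simple curve $\gamma$. Subdivide the edges of $F$ at the polynomially many points where they cross $\gamma$. Call the vertices of the resulting graph \emph{nodes} and its edges \emph{links}. For each edge of $F$, require one of its links to have endpoints of different colors and all its other links to have endpoints of equal colors. These requirements can be met with colors $1,2,3$ if and only if $F$ is $3$-colorable. Each link forbids at most six pairs of colors, and each node has at most four links.

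Surround each node by a small rectangle that $\gamma$ traverses through its vertical sides and that the links leave through its horizontal sides. Replace each link by thin parallel corridors, one for each pair of colors that it forbids. We attach the corridors so that, at every rectangle, their entrances have pairwise disjoint horizontal projections. Choose a \emph{joint} on $\gamma$ between any two consecutive rectangles, a joint $s$ before the first rectangle, and a joint $t$ after the last one.

For each node $x$ and color $\alpha$, draw a simple curve, the \emph{strand} $(x,\alpha)$, along $\gamma$ from the joint before $x$ to the joint after $x$. It runs through the rectangle of $x$ from one side to the other. On its way it makes an excursion into every corridor whose forbidden pair assigns $\alpha$ to $x$, going slightly beyond the middle of the corridor and back. The two excursions in a corridor come from opposite ends, and we let them cross twice. Strands of the same node may cross each other a bounded number of times inside the rectangle. There are no other intersections except at joints, and no three strands cross at one point.

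Let $K$ be the plane multigraph formed by the strands, with the joints and the crossing points as vertices and the latter as crossings. It has no loops, since strands are simple, and no bridges, since consecutive joints are connected by three edge-disjoint strands. Each strand consists of at most $d$ edges, for an absolute constant $d$.

A straight path that enters a strand must follow it to the next joint. Hence a straight $s$--$t$ path consists of one strand for each node. Such a selection of strands is a path exactly when no two of them cross, that is, when the corresponding colors satisfy all links. This path contains every joint, and every vertex is within distance $d$ of a joint.\qed
\end{proof}

We now build the block from such a maze $K$, working on the sphere.

\medskip\noindent\emph{Step 1: adding the dual.}
Subdivide each edge of $K$ by a \emph{midpoint}. In each face of $K$, with edges $e_1,\dots,e_k$ in cyclic order, draw a path on $k$ new vertices. Join these vertices, in order, to the midpoints of $e_1,e_k,e_2,e_{k-1},\dots$. This can be done without intersections, and it connects the midpoints of any two cyclically consecutive edges by a path of length at most $4$. The midpoints now have degree $4$, and we regard them as crossings too. The crossings of $K$ are called \emph{old}.

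Subdivide every edge twice, and call the resulting plane graph $L$. The vertices of $L$ that lie on the drawing of $K$ are \emph{primal}, and the others are \emph{dual}. The faces of $L$ correspond to the angles of $K$. Each of them is bounded by a cycle of length at most $18$ that contains exactly one vertex of $K$ and at least two dual vertices. We call the edges of $L$ \emph{soft}.

\medskip\noindent\emph{Step 2: adding obstacles and terminals.}
Around each crossing, add a $4$-cycle through its four neighbors, which cuts off four triangular faces. Next, take a face at $s$ and a dual vertex $a$ on it. Inside this face add the edge $sa$ and a new vertex $c$ adjacent to $s$ and $a$, so that $sac$ is a face. In the same way create a face $ta'c'$, choosing $a'\ne a$. These two disjoint triangles are the \emph{terminal triangles}.

Call the resulting graph $L^+$. It is simple, and its faces are bounded by cycles of bounded length. Every face has a primal vertex that is not a midpoint. Every face has a dual vertex, except for the triangles at the old crossings.

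\medskip\noindent\emph{Step 3: filling the faces.}
In each face $v_1\dots v_k$ of $L^+$ other than the terminal triangles, insert a cycle $y_1\dots y_k$ of new vertices, the \emph{ring} of the face. Join $y_i$ to $v_i$ and $v_{i+1}$, with indices modulo $k$, and triangulate the interior of the ring by diagonals. We obtain a simple triangulation $T_0$ of bounded degree. The \emph{block} $G_0$ arises from $T_0$ by deleting all soft edges.

\medskip
Take $N$ copies of $T_0$, every second one mirrored. Glue the $i$-th copy to the next one along $ta'c'$ if $i$ is odd and along $sac$ if $i$ is even, identifying vertices with equal names. Let $T$ be the resulting triangulation, and let $G$ be $T$ without its soft edges. Both graphs have bounded degree. Denote the terminal triangles by $\Delta_0,\dots,\Delta_N$, so that the $i$-th block lies between $\Delta_{i-1}$ and $\Delta_i$.

\begin{lemma}\label{lem:faces}
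The graph $G$ is $3$-connected. Each of its faces is either a triangle or a quadrilateral $vywy'$, where $vw$ is a soft edge and $y,y'$ are ring vertices.
\end{lemma}

\begin{proof}
A soft edge $vw$ lies on two faces $vwy$ and $vwy'$ of $T$, where $y$ and $y'$ belong to different rings. This gives the statement about faces. In $G$, the vertices $v$ and $w$ are joined by three internally disjoint paths: one through $y$, one through $y'$, and one through the rest of the ring of $y$. Since $T$ is $3$-connected, so is $G$.\qed
\end{proof}

\begin{lemma}\label{lem:sound}
If $K$ has no straight $s$--$t$ path, then $\rho(G)\ge (N-1)/48$.
\end{lemma}

\begin{proof}
Consider a drawing of $G$ whose shortest edge has length $1$. Its facial cycles are those of Lemma~\ref{lem:faces}. If the outer face belongs to the $j$-th block, then $\Delta_{j-1}\supset\dots\supset\Delta_0$ and $\Delta_j\supset\dots\supset\Delta_N$, and each of the other blocks is drawn between its two terminal triangles. One of these two chains passes through at least $(N-1)/2$ blocks. It suffices to show that
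\begin{equation}\label{eq:step}
\per(\Delta')-\per(\Delta)\ge\tfrac18
\end{equation}
for any two consecutive triangles $\Delta\subset\Delta'$ of the chain. Indeed, the outermost triangle then has a side of length at least $(N-1)/48$.

Suppose that \eqref{eq:step} fails. By symmetry, let $\Delta=sac$ and $\Delta'=ta'c'$. Every triangle has two acute corners, so $\Delta$ has an acute corner $p\in\{s,c\}$. Let $u$ be its outward direction. By Lemma~\ref{lem:growth}, every point of
\[
Z=\{q\in\Delta' : \langle q-p,u\rangle\ge0\}
\]
is at distance less than $\frac12$ from $p$. Hence \emph{no two vertices in $Z$ are adjacent in $G$}.

Set $z_0=p$. As long as $z_i$ is not a corner of $\Delta'$, Lemma~\ref{lem:climb} gives a face inside $\Delta'$ that is incident to $z_i$ and to a vertex $z_{i+1}$ with $\langle z_{i+1}-z_i,u\rangle>0$. The vertices $z_0,z_1,\dots$ are distinct and belong to $Z$, and the sequence ends at a corner of $\Delta'$. None of the faces used lies inside $\Delta$, because $p$ maximizes $\langle\cdot,u\rangle$ on $\Delta$. So all of them belong to the block between $\Delta$ and $\Delta'$.

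The vertices $z_i$ and $z_{i+1}$ share a face and are not adjacent, so they are opposite corners of a quadrilateral. Since $z_0$ is not a ring vertex, Lemma~\ref{lem:faces} shows by induction that every $z_iz_{i+1}$ is a soft edge. The vertex $c$ has no soft edge, so $p=s$, and $z_0z_1\dots$ is a path in $L$.

This path cannot turn at a crossing, since it would then contain two vertices joined by an edge of the $4$-cycle around that crossing. In particular it does not turn at a midpoint, so all its vertices are primal. It therefore ends at $t$ and yields a straight $s$--$t$ path in $K$, a contradiction.\qed
\end{proof}

For the converse we need a way to draw graphs of arbitrarily large size with bounded ratio. The next lemma provides one, and it does not depend on our construction.

\begin{lemma}\label{lem:heights}
For all $D$ and $\ell$ there is a constant $C$ with the following property. Let $T$ be a plane triangulation with at least four vertices and maximum degree at most $D$, and let $G$ be a spanning subgraph of $T$ without isolated vertices. Suppose that $A$ and $B$ are disjoint sets of vertices such that:
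\begin{itemize}
\item[a)] each of $A$ and $B$ is connected in $T$ and independent in $G$;
\item[b)] some face of $T$ meets both $A$ and $B$;
\item[c)] every other vertex is joined in $T$ to $A$ by a path avoiding $B$, and to $B$ by a path avoiding $A$, both of length at most $\ell$.
\end{itemize}
Then $\rho(G)\le C$.
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices outside $A\cup B$. Distances are measured in $T$. Let $\lambda=\lambda(D,\ell)$ be an upper bound on the size of a ball of radius $\ell+1$.

We first show that every $v\in W$ lies on a path $Q_v$ from $A$ to $B$ with at most $\lambda$ inner vertices, all of them in $W$. Take the subgraph induced by the ball of radius $\ell+1$ around $v$. Identify its vertices in $A$ to a single vertex $\alpha$, and its vertices in $B$ to a single vertex $\beta$. We claim that no single vertex $x\neq v$ separates $v$ from $\{\alpha,\beta\}$. For $x\in\{\alpha,\beta\}$ this is condition~c). If $x\in W$ lies on the short path from $v$ to $B$, then we can bypass it along the cycle formed by its neighbors, which is contained in the ball. By Menger's theorem there are paths from $v$ to $\alpha$ and to $\beta$ that share only $v$. Together they give $Q_v$.

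Color $W$ greedily with $q=q(D,\ell)$ colors so that vertices of equal color are at distance more than $3\lambda$. Let $\mu=\lambda+1$. Give height $1$ to the vertices of $A$ and height $0$ to those of $B$. We assign heights to $W$ in $q$ rounds. After round $i$, the vertices of $W$ that have a height will satisfy three conditions:
\begin{itemize}
\item their heights are multiples of $\mu^{-i}$ in the open interval $(0,1)$;
\item each of them has a strictly higher and a strictly lower neighbor in $T$;
\item any two of them at distance at most $\lambda$ have different heights.
\end{itemize}

In round $i$ we process the paths $Q_v$ for all $v$ of color $i$. Inner vertices of two different such paths are at distance more than $\lambda$, so the paths can be treated independently. Consider a maximal subpath of $Q_v$ whose vertices have no height yet. It lies between two vertices of $Q_v$ that do have heights. By the conditions above, these heights are different multiples of $\mu^{-(i-1)}$. Let $\eta$ be the smaller one. Give the vertices of the subpath heights of the form $\eta+j\mu^{-i}$ with $1\le j\le\lambda$, increasing from the lower end to the higher end. Use each value of $j$ at most once on the whole of $Q_v$.

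The new heights lie strictly between those of the two ends. They are not multiples of $\mu^{-(i-1)}$, so they differ from all earlier heights. Those on one path $Q_v$ also differ from each other. Thus the three conditions are preserved, and after round $q$ every vertex has a height.

Choose the face from b) as the outer face, with vertices $a^*\in A$ and $b^*\in B$. Raise each vertex of $A$ to height $1+1/(k+1)$, where $k$ is its distance from $a^*$ in $T[A]$. Lower each vertex of $B$ to height $-1/(k+1)$, where $k$ is its distance from $b^*$ in $T[B]$. Now every vertex of $A\setminus\{a^*\}$ has a higher neighbor in $A$. It also has a lower neighbor, namely any of its neighbors in $G$. The same holds symmetrically for $B\setminus\{b^*\}$.

Consequently the height of each inner vertex is a convex combination of the heights of all its neighbors with positive coefficients. Place the outer vertices at non-collinear points of the assigned heights. Floater's theorem, applied with these coefficients, gives a drawing of $T$. By uniqueness, every vertex has its assigned height in this drawing. Along each edge of $G$ the heights differ by at least $\mu^{-q}$ and at most $3$. Lemma~\ref{lem:compress} gives $\rho(G)\le 3\mu^q$.\qed
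\end{proof}

\begin{lemma}\label{lem:complete}
If $K$ has a straight $s$--$t$ path $R$ within distance $d$ of every vertex, then $\rho(G)\le C$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
By a breadth-first search from $R$, extend $R$ to a spanning tree $S$ of $K$ in which every vertex is within distance $d$ of $R$. Let $B_0$ be the set of vertices of $L$ that lie on $R$. Let $A_0$ consist of all dual vertices and the midpoints of the edges of $K$ not in $S$. These sets are disjoint. We check the conditions of Lemma~\ref{lem:heights} in one block.

The set $B_0$ is connected by soft edges. So is $A_0$, because the edges not in $S$ correspond to a spanning tree of the dual graph of $K$. The only edges of $G_0$ between vertices of $L^+$ are those added in Step~2. An edge around a midpoint joins a dual vertex to a primal vertex that is not a midpoint. An edge around an old crossing joins two such primal vertices, and they do not both lie on $R$, since $R$ is straight. Each terminal triangle has one vertex in $A_0$, one in $B_0$, and one in neither. Hence $A_0$ and $B_0$ are independent in $G_0$.

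For condition~c), note that $c$ and $c'$ have neighbors in both sets. Note also that the ring of a face has bounded length, avoids $A_0\cup B_0$, and contains a neighbor of each vertex of that face.

\emph{Reaching $B_0$.} From a primal vertex outside $A_0$, walk along its edge of $K$ to an endpoint without passing a midpoint in $A_0$, and then follow $S$ to $R$. From a ring vertex, first use the ring to reach a primal vertex that is not a midpoint. These paths have bounded length and avoid $A_0$.

\emph{Reaching $A_0$.} Call a face of $L^+$ \emph{open} if it has a ring and a dual vertex. From the ring of an open face we reach $A_0$ along the ring. Every primal vertex other than an old crossing lies on an open face, so if it is outside $B_0$ we can continue through that ring. If an old crossing is outside $B_0$, then so are its four neighbors in $L$, and we continue through one of them. It remains to consider the ring of a triangle at an old crossing. The other two vertices of this triangle are adjacent in $G_0$, so one of them is outside $B_0$, and we continue through it. These paths have bounded length and avoid $B_0$.

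Let $A$ and $B$ be the unions of the copies of $A_0$ and $B_0$ in $T$. Consecutive copies of $A_0$ share $a$ or $a'$, and consecutive copies of $B_0$ share $s$ or $t$. So conditions a) and c) hold in $T$, with a bound $\ell$ that depends on neither $K$ nor $N$. The face $\Delta_0$ satisfies b), and Lemma~\ref{lem:heights} applies.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
Deciding $3$-colorability is NP-complete for planar graphs $F$ of maximum degree at most $4$~\cite{GJS76}. Given $F$, construct the maze of Lemma~\ref{lem:maze} and the block $G_0$. Let $m\ge10$ be the number of vertices of $G_0$, and set $k=\lceil 3/\varepsilon\rceil$ and $N=m^k$. The graph $G$ is constructed in polynomial time and has $n\le m^{k+1}$ vertices. It is planar, $3$-connected, and of bounded degree.

If $F$ is $3$-colorable, then $\rho(G)\le C$ by Lemma~\ref{lem:complete}. Otherwise Lemma~\ref{lem:sound} gives
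\[
\rho(G)\ge\frac{m^k-1}{48}\ge m^{k-2}\ge m^{(k+1)(1-\varepsilon)}\ge n^{1-\varepsilon}.
\]
\qed
\end{proof}

\begin{corollary}
Unless $\mathrm P=\mathrm{NP}$, the edge-length ratio of $n$-vertex planar graphs cannot be approximated in polynomial time within a factor of $n^{1-\varepsilon}$ for any $\varepsilon>0$. Moreover, deciding whether $\rho(G)\le r$ is NP-hard for every fixed $r\ge C$.
\end{corollary}

Since $\rho(G)\ge1$, grid drawings~\cite{FPP90,S90} achieve a factor of $O(n)$. The exponent in the corollary is therefore optimal.

\section{Edge-length ratio of subcubic graphs}\label{se:cubic}

A graph is \emph{subcubic} if its maximum degree is at most $3$. For these graphs the obstruction of the previous section cannot occur.

\begin{theorem}\label{thm:cubic}
Every subcubic planar graph $G$ satisfies $\rho(G)\le2$. For every $\varepsilon>0$ there is a subcubic planar graph with $\rho(G)\ge2-\varepsilon$.
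\end{theorem}

We again look for a top set and a bottom set, and this time a single height between them suffices. A \emph{good coloring} of a graph is a partition of its vertices into independent sets $A$, $B$, $M$ such that every cycle meets both $A$ and $B$. We obtain good colorings by refining Lov\'asz's proof of Brooks' theorem~\cite{L75} with a depth-first search (Lemmas~\ref{lem:greedy} and~\ref{lem:good}). We then turn them into drawings (Lemma~\ref{lem:three}).

\begin{lemma}\label{lem:greedy}
Let $H$ be a subcubic graph and let $X$ be an independent set such that $H-X$ is connected. Suppose that some vertex $r\notin X$ has degree at most $2$ or has two neighbors in $X$. Then $H$ has a good coloring with $X\subseteq A$.
\end{lemma}

\begin{proof}
Take a depth-first search tree of $H-X$ rooted at $r$. Order the vertices by listing $X$ first and then the tree in postorder. Put $X$ into $A$, and process the other vertices in this order. A vertex goes to
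\begin{itemize}
\item $B$, if it has no earlier neighbor in $B$;
\item $A$, if it has an earlier neighbor in $B$ but none in $A$;
\item $M$, if it has earlier neighbors in both $A$ and $B$.
\end{itemize}
Every vertex has at most two earlier neighbors, with one possible exception: $r$ may have three, and then two of them are in $X$. In particular no vertex of $M$ has an earlier neighbor in $M$, so all three sets are independent.

A vertex of $A\cup M$ has at most one earlier neighbor in $A\cup M$, unless it is the exceptional vertex $r$. So the last vertex of any cycle in $A\cup M$ is $r$, and its two neighbors on the cycle are in $X$. The rest of the cycle is a path between these two vertices. As $X$ is independent and comes first, the last vertex of this path is an inner vertex. It has two earlier neighbors in $A\cup M$, a contradiction.

Now suppose that $B\cup M$ contains a cycle, and let $v$ be its last vertex. A vertex of $M$ has only one earlier neighbor in $B\cup M$. Thus $v\in B$, and both its neighbors on the cycle are in $M$. Each of them has two earlier neighbors, so its only later neighbor is its parent. Hence both are children of $v$. The rest of the cycle joins these children in $H-X$ through vertices earlier than $v$. This is impossible, because in a depth-first search tree every edge leaving the subtree of a child of $v$ leads to $v$ or to an ancestor of $v$.\qed
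\end{proof}

\begin{lemma}\label{lem:good}
Every connected subcubic graph other than $K_4$ has a good coloring.
\end{lemma}

\begin{proof}
We first claim that if $H$ is $2$-connected and subcubic, and $x$ has degree $2$, then $H$ has a good coloring with $x\in A$. If $H$ has another vertex of degree $2$, apply Lemma~\ref{lem:greedy} with $X=\{x\}$. Otherwise let $r$ and $r'$ be the neighbors of $x$. The vertex $r$ has two neighbors in $H-x$, and a shortest $r$--$r'$ path in $H-x$ contains only one of them. Let $y$ be the other one. Then $y\ne r'$, so $y$ is not adjacent to $x$. Since $H-y$ is connected, each component of $H-\{x,y\}$ contains $r$ or $r'$. These two vertices are joined by the chosen path, so $H-\{x,y\}$ is connected. Lemma~\ref{lem:greedy} with $X=\{x,y\}$ proves the claim.

Let $G$ be the given graph. If $G$ has no bridge, then it is a single vertex or $2$-connected, and by the claim we may assume that it is cubic. A $2$-connected graph that is neither complete nor a cycle has nonadjacent vertices $x,y$ with a common neighbor such that $G-\{x,y\}$ is connected~\cite{L75}. So Lemma~\ref{lem:greedy} applies.

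If $G$ has bridges, delete them. Each resulting component is a single vertex or is $2$-connected with a vertex of degree $2$, and the bridges join these components in a tree. Color the components one by one, starting from a root of this tree. A new component is attached to the colored part by one bridge, at a vertex $x$. By the claim and the symmetry between $A$ and $B$, we can put $x$ into either of these sets. We choose one that does not contain the other end of the bridge. Every cycle lies within one component, so the coloring is good.\qed
\end{proof}

The next proof finds a curve that meets every edge exactly once and straightens it into a line. Curves are used in a similar way in the study of collinear vertex sets~\cite{DDFMR18}.

\begin{lemma}\label{lem:three}
If a connected subcubic planar graph $G$ with at least one edge has a good coloring, then $\rho(G)\le2$.
\end{lemma}

\begin{proof}
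A vertex of $M$ with no neighbor in $A$ can be moved to $A$, and likewise for $B$. So we may assume that every vertex of $M$ has neighbors in both sets. Fix a planar embedding. Split each $m\in M$ into two adjacent vertices $m^+$ and $m^-$, where $m^+$ takes the edges to $A$ and $m^-$ the edges to $B$. This preserves planarity because $m$ has degree at most $3$. Let $G'$ be the resulting plane graph. Let $V^+$ consist of $A$ and all vertices $m^+$, and let $V^-$ be its complement.

Let $E'$ be the set of edges between $V^+$ and $V^-$. Since the coloring is good, every cycle of $G'$ contains an edge of $E'$. Hence the duals of the edges of $E'$ form a connected spanning subgraph of the dual graph. All degrees in this subgraph are even, because $E'$ is a cut. A connected plane multigraph with even degrees has an Euler tour that does not cross itself. Such a tour gives a simple closed curve $\gamma$ that crosses each edge of $E'$ once and meets nothing else of $G'$. It separates $V^+$ from $V^-$.

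Contract each edge $m^+m^-$ to its point on $\gamma$, and subdivide each edge between $A$ and $B$ at its point on $\gamma$. After a homeomorphism of the sphere, $\gamma$ is the $x$-axis, $A$ lies above it, and $B$ lies below it. The upper half-plane contains a family of noncrossing stars with centers in $A$ and leaves on the axis. We redraw these stars with straight edges, keeping the leaves fixed.

The \emph{span} of a star is the smallest interval containing its leaves. Process the stars in order of nonincreasing span length. Suppose that the current star has span $[p,q]$ with $p<q$. We claim that no earlier star has a leaf strictly between $p$ and $q$. Otherwise, since the stars do not cross, all leaves of the earlier star lie in $[p,q]$, and by the choice of the order its span is $[p,q]$. Then $p$ and $q$ are leaves of two stars, so they belong to $M$, and $G$ has a $4$-cycle avoiding $B$. This proves the claim.

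Thus a sufficiently flat isosceles triangle with base $[p,q]$ meets the earlier segments at most in $p$ and $q$. We place the center at its apex. Stars with a single leaf come last and are drawn as short segments in an unused upward direction.

Treat the lower half-plane in the same way. We obtain a planar drawing of $G$ with strictly $y$-monotone polygonal edges, in which the heights are positive on $A$, zero on $M$, and negative on $B$. Now apply Lemma~\ref{lem:compress} with the sign function as $f$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cubic}]
Components can be drawn and scaled separately, so let $G$ be connected. An equilateral triangle with its center shows that $\rho(K_4)\le\sqrt3$. In all other cases the upper bound follows from Lemmas~\ref{lem:good} and~\ref{lem:three}.

For the lower bound we use an area argument, in the spirit of~\cite{LLL19}. Let $0<\varepsilon<1$. Take a complete binary tree of depth $k$, and identify each leaf with a vertex of its own new triangle. Suppose that this subcubic graph has a drawing with edge lengths in $[1,2-\varepsilon]$. The drawing lies in a disk of radius $2(k+1)$. By compactness, each of the $2^k$ triangles has area at least some $c_\varepsilon>0$. Deleting the vertices of a triangle leaves a connected graph, so a triangle that encloses another triangle encloses all the others. Hence at least $2^k-1$ triangles have pairwise disjoint interiors. This gives $(2^k-1)c_\varepsilon\le4\pi(k+1)^2$, which fails for large $k$.\qed
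\end{proof}

Already at maximum degree $5$ the ratio can be linear. Take $k$ octahedra, each with a pair of opposite faces marked, and arrange them in a chain by joining marked faces of consecutive octahedra with matchings of three edges. This graph is planar and $3$-connected. As in Lemma~\ref{lem:sound}, in every drawing at least $(k-1)/2$ octahedra are nested, each lying between its two marked triangles. All faces between these two triangles are triangular. So Lemmas~\ref{lem:growth} and~\ref{lem:climb} show that the perimeter grows across each of these octahedra by at least a quarter of the shortest edge length. Hence the ratio is $\Omega(k)$.

\section{Local edge-length ratio of planar graphs}\label{se:local}

When only adjacent edges are compared, the scale of a drawing may change from one triangle to the next. Lemma~\ref{lem:growth} then forces the perimeters to grow geometrically. We apply this to the triangulations for which Di Giacomo et al.~\cite{D+25} proved their $\Omega(\sqrt n)$ bound.

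\begin{theorem}\label{thm:local}
There are $n$-vertex planar graphs $G$ with $\rho_l(G)=\Omega(n/\log n)$.
\end{theorem}

\begin{proof}
Let $G$ consist of the triangles $\Delta_i=ab_ic_i$ for $1\le i\le k$, which share the vertex $a$, and of the edges $b_ib_{i+1}$, $c_ic_{i+1}$ and $b_ic_{i+1}$ for $i<k$. This is a triangulation with $n=2k+1$ vertices. Consider a drawing with local ratio $r$. Wherever the outer face is, at least $k/2$ consecutive triangles $\Delta_i$ form a nested chain.

Let $\Delta\subset\Delta'$ be consecutive in this chain, and let $p\ne a$ be an acute corner of $\Delta$, with outward direction $u$. The vertex $p$ lies in the interior of $\Delta'$, and all faces are triangles. By Lemma~\ref{lem:climb}, $p$ has a neighbor $q\in\Delta'$ with $\langle q-p,u\rangle>0$. One of the two sides of $\Delta$ at $p$ has length at least $\per(\Delta)/4$, so $|pq|\ge\per(\Delta)/(4r)$. Lemma~\ref{lem:growth} now gives
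\[
\per(\Delta')\ge\Bigl(1+\frac1{16r}\Bigr)\per(\Delta).
\]

On the other hand, if the shortest edge at $a$ has length $\ell$, then every $\Delta_i$ has perimeter between $2\ell$ and $4r\ell$. Therefore $(1+\frac1{16r})^{k/2-1}\le2r$. Taking logarithms gives $k/2-1\le32\,r\ln(2r)$, and so $r=\Omega(n/\log n)$.\qed
\end{proof}

Since $\rho_l(G)\le\rho(G)=O(n)$, the worst-case local edge-length ratio of planar graphs is $n^{1-o(1)}$.

\section{Conclusions and Open Problems}\label{se:open}

We have shown that, unless $\mathrm P=\mathrm{NP}$, planar graphs of bounded edge-length ratio cannot be efficiently distinguished from those of almost linear ratio. For subcubic graphs the ratio is always at most $2$, while restricting the comparison to adjacent edges saves at most a logarithmic factor in the worst case. The following questions remain.

\begin{enumerate}
\item The worst-case edge-length ratio is $2$ for maximum degree $3$ and $\Theta(n)$ for maximum degree $5$. What is it for maximum degree $4$?

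\item The constant $C$ in Theorem~\ref{thm:hard} is very large. Does the theorem hold with $C=2$, or even with $C=1$?

\item Is the local edge-length ratio of every planar graph $O(n/\log n)$, so that Theorem~\ref{thm:local} is tight? The approximability of the local ratio is also open, since the proof of Lemma~\ref{lem:sound} compares edges that are far apart in the graph.

\item Bipartite planar graphs have edge-length ratio $1$~\cite{BF20}, and our linear lower bounds rely on triangular faces. Is the ratio of triangle-free planar graphs sublinear?
\end{enumerate}

\end{document}
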